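\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\b}[1]{\boldsymbol{\mathrm{#1}}}
\newcommand{\bb}{\mathbb}
\renewcommand{\cal}{\mathcal}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\deq}{:=}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\qq}[1]{[\![{#1}]\!]}
\DeclareMathOperator{\tr}{Tr}

\title{\bf\Large On optimal delocalization in the SYK model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the eigenvectors of the Sachdev--Ye--Kitaev model with $N$ Majorana fermions and even interaction order $q$, in dimension $L=2^{N/2}$. If $q/N$ stays away from $0$ and $1$, we prove that the largest overlap of an eigenvector with a deterministic unit vector has exact order $\sqrt{\log L/L}$. Our upper bound covers the whole spectrum, and it improves the known bound $L^{-1/2}\e^{C\sqrt{N\log N}}$ whenever $\min(q,N-q)\gg N^{3/4}(\log N)^{1/4}$. For $q=2$, no bound of the form $N^CL^{-1/2}$ holds.
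\end{abstract}

\section{Introduction}

Fix even integers $N$ and $q$ with $2\leq q\leq N-2$, and put $\qq N\deq\{1,\dots,N\}$, $L\deq2^{N/2}$ and $M\deq\binom Nq$. Let $\psi_1,\dots,\psi_N\in\bb C^{L\times L}$ be Majorana fermions, that is, Hermitian matrices with $\psi_i\psi_j+\psi_j\psi_i=2\delta_{ij}$. For $S\subset\qq N$, let $\psi_S$ be the product of the $\psi_i$, $i\in S$, in increasing order. The Sachdev--Ye--Kitaev (SYK) Hamiltonian \cite{SY93,K15} is
\[
H=M^{-1/2}\sum_{A\subset\qq N,\,|A|=q}J_A\Psi_A\,,\qquad \Psi_A\deq\ii^{q/2}\psi_A\,,
\]
with i.i.d.\ standard Gaussian couplings $J_A$. For its global spectrum, spectral edge and free energy we refer to \cite{BKM26,FTW19,H26a}.

This article concerns the overlaps of an orthonormal eigenbasis $(\b u_\alpha)$ of $H$ with a deterministic unit vector $\b w$. Benigni and Cipolloni \cite{BC26} obtained the first bounds, which are negative powers of $N$ and apply to bulk eigenvectors at fixed $q\geq4$. He \cite{H26b} then proved that for every $q$, with high probability,
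\begin{equation}\label{he}
\max_\alpha|\langle\b u_\alpha,\b w\rangle|\leq L^{-1/2}\e^{C\sqrt{N\log N}}\,.
\end{equation}
For the Gaussian Unitary Ensemble, and for Wigner matrices \cite{BL22}, the correct size is $\sqrt{\log L/L}\asymp\sqrt{N/L}$. We show that the same is true of the SYK model when $q$ is proportional to $N$. Set
\[
\kappa\deq q(N-q)/N^2\in(0,1/4]\,.
\]

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that the following holds for every deterministic unit vector $\b w\in\bb C^L$ and every choice of the orthonormal eigenbasis $(\b u_\alpha)_{\alpha=1}^L$.
\begin{enumerate}
\item[(i)] With probability at least $1-\e^{-N}$,
\[
\max_\alpha|\langle\b u_\alpha,\b w\rangle|\leq\sqrt{N/L}\,\exp\big(C\kappa^{-2}\log(1/\kappa)\big)\,.
\]
\item[(ii)] If $\kappa^2N\geq C\log N$, then with probability at least $1-\e^{-c\kappa^2N}$,
\[
\max_\alpha|\langle\b u_\alpha,\b w\rangle|\geq c\kappa\,(\log(1/\kappa))^{-1/2}\sqrt{N/L}\,.
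\]
\end{enumerate}
In particular, if $\delta N\leq q\leq(1-\delta)N$ for a fixed $\delta>0$, then with probability $1-\e^{-\Omega(N)}$,
\[
\max_\alpha|\langle\b u_\alpha,\b w\rangle|\asymp\sqrt{\log L/L}\,.
\]
\end{theorem}

The maximum runs over all eigenvectors, including those at the edges. Part (i) gives a bound $N^{O(1)}L^{-1/2}$ as long as $\kappa\geq\sqrt{\log\log N/\log N}$, and it is stronger than \eqref{he} as long as $\min(q,N-q)\gg N^{3/4}(\log N)^{1/4}$. Some restriction on $q$ is necessary.

\begin{proposition}\label{free}
Let $q=2$, and let $\b w$ be a common unit eigenvector of the matrices $\ii\psi_{2j-1}\psi_{2j}$. Then $\max_\alpha|\langle\b u_\alpha,\b w\rangle|\geq L^{-1/2}\e^{c\sqrt N}$ with probability $1-O(N^{-1}\log N)$.
\end{proposition}

We expect the order $\sqrt{N/L}$ for all $4\leq q\leq N-4$, but we do not prove this. For fixed $q\geq4$ we do not improve on \eqref{he}: our method needs the numbers $\langle\b u_\alpha,\Psi_A\b u_\alpha\rangle$ to be superpolynomially small, which fails in that regime.

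The proof starts, as in \cite{H26b}, from the invariance of $H$ under spin rotations. This reduces the problem to the moments of $\langle\b w,\cal U\b x\rangle$, where $\b x$ is a fixed eigenvector and $\cal U$ is a random spin rotation. The estimate in \cite{H26b} holds for every unit vector $\b x$. It therefore has to accommodate the quasi-free (fermionic Gaussian) states, whose overlaps are asymptotically log-normal \cite{La26}. We prove two things. First, if $\b x$ is far from quasi-free in a suitable sense, then $\langle\b w,\cal U\b x\rangle$ obeys the Gaussian Wick rule, up to an order that can be proportional to $N$ (Proposition \ref{wick}). The main tool is a H\"older inequality for quasi-free states (Lemma \ref{holder}). Second, all eigenvectors of $H$ are far from quasi-free in this sense (Proposition \ref{eth}). Moments of fixed order for certain product states $\b x$, in particular under number-preserving rotations, were studied earlier in \cite{ODMZ22,CTE26}.

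Below, $c$ and $C$ are positive absolute constants that may change from line to line. Inner products are antilinear in the first argument.

\section{Spin rotations and quasi-free states}

\subsection{Symmetries of $H$}
The parity operator $\Gamma\deq\ii^{N/2}\psi_{\qq N}$ is a Hermitian involution. It anticommutes with each $\psi_i$ and commutes with $H$. We call its eigenvectors \emph{homogeneous}. By a \emph{spin rotation} we mean a product of an even number of matrices $\sum_ia_i\psi_i$ with $\b a\in\bb S^{N-1}$. Spin rotations form the compact connected group $\cal G=\mathrm{Spin}(N)$, which has no nontrivial one-dimensional representations. Its real span contains every $\psi_S$ with $|S|$ even, and it acts on the two eigenspaces of $\Gamma$ by inequivalent irreducible representations. Let $\cal U$ be Haar distributed on $\cal G$ and independent of $H$. By Schur's lemma, for homogeneous $\b x,\b y$,
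\begin{equation}\label{schur}
\bb E\,\cal U\b x\b y^*\cal U^*=\tfrac2L\langle\b y,\b x\rangle P\,,
\end{equation}
where $P$ projects onto the eigenspace of $\Gamma$ containing $\b x$.

We use two facts from \cite[Section 2.1 and Lemma 3.1]{H26b}: $UHU^*\overset d=H$ for every $U\in\cal G$, and almost surely no eigenvalue of $H$ has multiplicity above two. Let $P_\lambda$ be the spectral projections of $H$. By the second fact, in any orthonormal eigenbasis,
\begin{equation}\label{basis}
2^{-1/2}\max_\lambda|P_\lambda\b w|\leq\max_\alpha|\langle\b u_\alpha,\b w\rangle|\leq\max_\lambda|P_\lambda\b w|\,.
\end{equation}
So, at the cost of a factor $\sqrt2$, we may replace $(\b u_\alpha)$ by $(\cal U\b x_\alpha)$, where $(\b x_\alpha)$ is any convenient orthonormal eigenbasis of $H$.

\subsection{Quasi-free states}
Let $\gamma_1,\dots,\gamma_{2m}$ be Majorana fermions in dimension $2^m$, and write $\gamma(\b v)=\sum_jv_j\gamma_j$. A \emph{covariance matrix} is a real antisymmetric $2m\times2m$ matrix $B$ with $\|B\|\leq1$. In a suitable orthonormal basis $B=\sum_jb_j(\b v_j\b v_j'^{\,T}-\b v_j'\b v_j^T)$, and the associated quasi-free state is
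\[
\rho_B\deq2^{-m}\prod_{j=1}^m\big(1+\ii b_j\gamma(\b v_j)\gamma(\b v_j')\big)\,.
\]
A \emph{block} is a set $I$ of indices of even cardinality, and $B_I$ is the corresponding principal submatrix. The following facts are standard \cite{B05}. The state $\rho_B$ depends only on $B$, and has covariances $\tr(\rho_B\,\ii\gamma_j\gamma_k)=B_{jk}$ for $j\neq k$. Its restriction to a block $I$ is $\rho_{B_I}$. If $B$ is orthogonal, then $\rho_B$ has rank one and is the only state with these covariances.

A \emph{pure even state} $\tau$ is a rank-one orthogonal projection that is a linear combination of even monomials in the $\gamma_j$. We define
\[
\Phi(B,\tau)\deq2^{m/2}\tr\big(\rho_B^{1/2}\tau\big)\,,\qquad\text{so that}\quad\Phi(0,\tau)=1\,.
\]
The same definitions apply to any block, in the matrix algebra that it generates. Pure even states on disjoint blocks commute, and their product is a pure even state on the union.

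We also double the system by adding Majorana fermions $\gamma_1',\dots,\gamma_{2m}'$. Let $\bar\tau$ be obtained from $\tau$ by conjugating all coefficients and replacing $\gamma_j$ by $\gamma_j'$. It is again a pure even state, and $\Phi(-B,\bar\tau)=\Phi(B,\tau)$. Finally, set
\[
R\deq(1+B^2)^{1/2}\,,\qquad\widehat B\deq\begin{pmatrix}B&R\\-R&-B\end{pmatrix}.
\]
Since $R$ commutes with $B$, the matrix $\widehat B$ is antisymmetric and orthogonal.

\begin{lemma}\label{cut}
(i) If $B$ is orthogonal and $\tau_1,\tau_2$ are pure even states on complementary blocks $I,I^c$, then $\Phi(B,\tau_1\tau_2)\leq\Phi(B_I,\tau_1)\Phi(B_{I^c},\tau_2)$.

(ii) For every covariance matrix $B$ and pure even state $\tau$, we have $\Phi(B,\tau)^2=\Phi(\widehat B,\tau\bar\tau)$.
\end{lemma}

\begin{proof}
(i) Represent the fermions in $I$ as $\gamma_j\otimes1$ and the others as $Q\otimes\gamma_j$, where $Q$ is the parity operator of $I$. Then $\tau_1\tau_2=\b x\b x^*\otimes\b y\b y^*$ and $\rho_B=\Omega\Omega^*$ for unit vectors $\b x,\b y,\Omega$. The partial traces of $\rho_B$ are $\rho_{B_I}$ and $\rho_{B_{I^c}}$. The Schmidt decomposition of $\Omega$ and the Cauchy--Schwarz inequality give
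\[
|\langle\Omega,\b x\otimes\b y\rangle|^2\leq\langle\b x,\rho_{B_I}^{1/2}\b x\rangle\langle\b y,\rho_{B_{I^c}}^{1/2}\b y\rangle\,.
\]

(ii) Let $Q$ now be the parity operator of all the $\gamma_j$. On $\bb C^{2^m\times2^m}$ with the Hilbert--Schmidt inner product, let $\gamma_j$ act by $Y\mapsto\gamma_jY$ and $\gamma_j'$ by $Y\mapsto-\ii QYQ\gamma_j$. These are $4m$ Majorana fermions in dimension $4^m$. The product $\gamma_j'\gamma_k'$ acts as right multiplication by $\gamma_k\gamma_j$, so $\bar\tau$ acts as right multiplication by $\tau$.

Consider the unit vector $\sigma=\rho_B^{1/2}$. Its covariances are $B$ among the $\gamma_j$ and $-B$ among the $\gamma_j'$. The mixed covariances are $\tr(\sigma\gamma_j\sigma\gamma_k)=R_{jk}$, as one sees in the basis $(\b v_j,\b v_j')$, where conjugation by $\gamma(\b v_j)$ or $\gamma(\b v_j')$ flips the sign of $b_j$. Hence $\rho_{\widehat B}$ is the projection onto $\sigma$, and $\Phi(\widehat B,\tau\bar\tau)=2^m\tr(\sigma\tau\sigma\tau)=2^m(\tr\sigma\tau)^2$.
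\end{proof}

\subsection{A H\"older inequality}
Lemma \ref{cut} (i) extends to mixed states and to any number of blocks. The proof reflects a maximizer, in the spirit of the chessboard estimates of \cite{FILS78}.

\begin{lemma}\label{holder}
Let $B$ be a covariance matrix, let $I_1,\dots,I_r$ be a partition into blocks, and let $\tau_e$ be a pure even state on $I_e$. Then
\[
\Phi(B,\tau_1\cdots\tau_r)\leq\prod_{e=1}^r\Phi(B_{I_e},\tau_e)\,.
\]
\end{lemma}

\begin{proof}
By induction we may take $r=2$. Write $B_e=B_{I_e}$, $\tau_e^+=\tau_e$ and $\tau_e^-=\bar\tau_e$. Let $\Phi_*$ be the maximum of $\Phi(B,\tau_1^{\epsilon_1}\tau_2^{\epsilon_2})$ over all signs $\epsilon_1,\epsilon_2$ and all covariance matrices of the form
\[
B=\begin{pmatrix}\epsilon_1B_1&Z\\-Z^T&\epsilon_2B_2\end{pmatrix}.
\]
We may assume $\Phi_*>0$. By compactness, we can choose among the maximizers one for which $\tr R$ is largest. After renaming, its signs are both $+$.

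The doubled system has four blocks $1,2,1',2'$. Cut it into $(1,2')$ and $(1',2)$, and let $B',B''$ be the diagonal blocks of $\widehat B$ for this cut. Lemma \ref{cut} gives
\[
\Phi_*^2=\Phi(\widehat B,\tau_1\tau_2\bar\tau_1\bar\tau_2)\leq\Phi(B',\tau_1\bar\tau_2)\,\Phi(B'',\bar\tau_1\tau_2)\,.
\]
Both factors occur in the definition of $\Phi_*$, so $B'$ is also a maximizer. After changing the sign of its second block column, the off-diagonal block of $\widehat B$ for this cut is
\[
D=\begin{pmatrix}R_{11}&-Z\\Z^T&R_{22}\end{pmatrix}.
\]
As $\widehat B$ is orthogonal, $1+B'^2=DD^T$. Hence $\tr(1+B'^2)^{1/2}\geq\tr D=\tr R$, with equality only if $D$ is symmetric. Our choice of $B$ forces equality, so $Z=0$. Then $\rho_B=\rho_{B_1}\otimes\rho_{B_2}$, and $\Phi_*=\Phi(B_1,\tau_1)\Phi(B_2,\tau_2)$.
\end{proof}

\section{Moments under a random spin rotation}

\subsection{Invariant tensors}
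On $(\bb C^L)^{\otimes n}$ we have the $nN$ Majorana fermions
\[
\psi_i^a\deq\Gamma^{\otimes(a-1)}\otimes\psi_i\otimes1^{\otimes(n-a)}\,,\qquad i\in\qq N\,,\ a\in\qq n\,.
\]
We call the tensor factors \emph{replicas}. For even $|S|$, the product $\psi_S^a$ acts as $\psi_S$ on replica $a$ and trivially elsewhere. Every tensor $X$ to which we apply Lemmas \ref{cut} and \ref{holder} has a definite parity in each replica. Thus $XX^*$ is a polynomial in these even products, and no signs appear when replicas are reordered.

For a real antisymmetric $n\times n$ matrix $B$ with $\|B\|\leq1$, we abbreviate
\[
\Phi(B,X)\deq L^{n/2}\langle X,\rho_{B\otimes1_N}^{1/2}X\rangle\,.
\]
If $X$ is a product of tensors $X_e$ placed on disjoint sets $I_e$ of replicas, then Lemma \ref{holder} reads
\begin{equation}\label{H}
\Phi(B,X)\leq\prod_e\Phi(B_{I_e},X_e)\,.
\end{equation}
A single replica carrying a unit vector contributes the factor $1$.

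Now let $n$ be even, and let $\cal O_n$ be the set of antisymmetric orthogonal $n\times n$ matrices. For $B\in\cal O_n$, let $\Omega_B$ be a unit vector in the range of $\rho_{B\otimes1_N}$, so that $\Phi(B,X)=L^{n/2}|\langle\Omega_B,X\rangle|^2$. Let $\Pi\deq\bb E\,\cal U^{\otimes n}$ be the orthogonal projection onto the $\cal G$-invariant tensors. The next lemma is a case of Howe duality \cite{Ho95}; see \cite{LM26,STT26} for the present setting. We include the short proof.

\begin{lemma}\label{howe}
The range of $\Pi$ is spanned by the $\Omega_B$, $B\in\cal O_n$, and
\[
L^{n/2}|\Pi X|^2\leq2(1+2N/n)^{n^2/4}\max_{B\in\cal O_n}\Phi(B,X)\,.
\]
\end{lemma}

\begin{proof}
Conjugation by $U^{\otimes n}$ rotates the index $i$, so it fixes $\rho_{B\otimes1_N}$. Thus $\Omega_B$ spans a one-dimensional representation of $\cal G$, and is invariant. The operators $\Lambda_{ij}=\frac12\sum_a\psi_i^a\psi_j^a$ generate the action of $\cal G$. The operators $\Lambda^{ab}=\frac12\sum_i\psi_i^a\psi_i^b$ generate a commuting action of $\mathrm{Spin}(n)$, which rotates the index $a$. In
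\[
\sum_{i<j}\Lambda_{ij}^2+\sum_{a<b}(\Lambda^{ab})^2
\]
the quartic terms cancel by anticommutation, so this operator is a scalar. The range of $\Pi$ is the kernel of the nonnegative operator $-\sum\Lambda_{ij}^2$, and is therefore the top eigenspace of the Casimir operator $-\sum(\Lambda^{ab})^2$.

On an irreducible representation of highest weight $\lambda$, the Casimir operator equals $\sum_{j\leq n/2}\lambda_j(\lambda_j+n-2j)$. All weights here have entries in $[-N/2,N/2]$, so the maximum is attained exactly at $\lambda=(N/2,\dots,N/2,\pm N/2)$. Each of these two weight spaces is a line spanned by some $\Omega_B$. Hence the range of $\Pi$ is a sum of two irreducible representations. By Weyl's formula, each has dimension
\[
\prod_{0\leq i<j<n/2}\Big(1+\frac N{i+j}\Big)\leq\prod_{1\leq j<n/2}(1+N/j)^j\leq(1+2N/n)^{n^2/4}\,.
\]
The $\mathrm{Spin}(n)$-orbit of $\Omega_B$ consists of multiples of vectors $\Omega_{B'}$. Schur orthogonality, applied to the two orbits, finishes the proof.
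\end{proof}

\subsection{Thermal sets}
For $n=2$, write $\Phi_b(X)$ for $\Phi(B,X)$ with $B_{12}=b$, and $\Omega_\pm$ for the vectors with $b=\pm1$. The restriction of $\Omega_+$ to one replica is $L^{-1}$ times the identity. So
\[
\sqrt L\,\langle\Omega_+,\b x\otimes\b y\rangle=\langle\cal K\b y,\b x\rangle
\]
defines an antiunitary map $\cal K$. Since $\Omega_+$ is invariant, $\cal K$ commutes with $\cal G$, and hence with every $\psi_S$ of even degree. It follows that $\cal KH=\pm H\cal K$ and $\cal K\Gamma=\pm\Gamma\cal K$. It also follows that $\tau=\b x\b x^*$ has $\bar\tau=(\cal K\b x)(\cal K\b x)^*$ for homogeneous $\b x$.

Set $t_0\deq0.995$. We call a set $\cal X$ of homogeneous unit vectors \emph{$\epsilon$-thermal} if $\cal K\cal X\subset\cal X$ and
\begin{equation}\label{thermal}
\sum_{S\neq\emptyset}t^{|S|}|\langle\b x,\psi_S\b y\rangle|^2\leq\epsilon\,(1+t^2)^{N/2}\qquad\text{for all }\b x,\b y\in\cal X\,,\ t\in[0,t_0]\,.
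\end{equation}
For comparison, if $\b x=\b y$ is quasi-free, the left-hand side equals $(1+t^2)^{N/2}-1$.

\begin{lemma}\label{pair}
Let $\cal X$ be $\epsilon$-thermal with $\epsilon\geq\e^{-N/1024}$, and let $\b x,\b y\in\cal X$.
\begin{enumerate}
\item[(i)] If $\frac1{128}\leq|b|\leq\frac{255}{256}$, then $\Phi_b(U\b x\otimes U\b y)\leq2\epsilon$ for all $U\in\cal G$.
\item[(ii)] If $b^2\geq\frac12$, then $\Phi_b(\b x\otimes\b y-\Pi(\b x\otimes\b y))\leq\epsilon$. Moreover, $\bb E\,\Phi_b(\cal U\b x\otimes\b z)$ and $\bb E\,\Phi_b(\b z\otimes\cal U\b x)$ are at most $2\epsilon$ for every homogeneous unit vector $\b z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pm$ be the sign of $b$ and $t^2=(1-|b|)/(1+|b|)$. In both parts $t\leq t_0$. The vectors $\psi_S^1\Omega_\pm$, $S\subset\qq N$, form an orthonormal eigenbasis of $\rho=L^{-2}\prod_i(1+\ii b\psi_i^1\psi_i^2)$. The corresponding eigenvalues of $\rho^{1/2}$ are $(1+t^2)^{-N/2}t^{|S|}$. As $\Omega_-$ is a multiple of $\psi^1_{\qq N}\Omega_+$, we get, for all homogeneous $\b x,\b y$,
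\begin{equation}\label{two}
\Phi_b(\b x\otimes\b y)=(1+t^2)^{-N/2}\sum_St^{|S|}|\langle\cal K\b y,\psi_S\b x\rangle|^2\,.
\end{equation}
In (i) we may take $U=1$, since $\rho$ commutes with $U\otimes U$. The term $S=\emptyset$ is at most $((1+|b|)/2)^{N/2}\leq\epsilon$, and \eqref{thermal} bounds the rest. In (ii), subtracting $\Pi(\b x\otimes\b y)$ deletes the terms $S=\emptyset$ and $S=\qq N$. Finally, by \eqref{schur} and \eqref{two}, both expectations are at most
\[
\frac{2(1+t)^N}{L(1+t^2)^{N/2}}=2\Big(\frac{1+\sqrt{1-b^2}}2\Big)^{N/2}\leq2\epsilon\,.\qedhere
\]
\end{proof}

\subsection{A Wick rule}

\begin{proposition}\label{wick}
Let $\cal X$ be $\epsilon$-thermal with $\epsilon\geq\e^{-N/1024}$. Let $n$ be even, and suppose that
\[
\zeta\deq2n^2(1+2N/n)^{n/4}(2\epsilon)^{1/128}\leq1/2\,.
\]
Let $\b x_1,\dots,\b x_n\in\cal X$, let $\b w_1,\dots,\b w_n$ be homogeneous of norm at most one, and put $\phi_a\deq\sqrt L\,\langle\b w_a,\cal U\b x_a\rangle$. Then
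\[
\Big|\,\bb E\prod_{a=1}^n\phi_a-\sum_\pi\prod_{\{a,b\}\in\pi}\bb E\phi_a\phi_b\,\Big|\leq n^{n/2}\zeta\,,
\]
where $\pi$ runs over the perfect matchings of $\qq n$.
\end{proposition}

The complex conjugate $\bar\phi_a=\sqrt L\,\langle\cal K\b w_a,\cal U\cal K\b x_a\rangle$ has the same form as $\phi_a$, so mixed moments are included.

\begin{proof}
For $T\subset\qq n$ of even size, define the Wick product
\[
W_T\deq\sum_\pi(-1)^{|\pi|}\bigotimes_{\{a,b\}\in\pi}\Pi(\b x_a\otimes\b x_b)\otimes\bigotimes_{a\in T\text{ unmatched}}\b x_a\,.
\]
Here $\pi$ runs over the partial matchings of $T$, and each factor is placed on the replicas that label it. We shall prove that, with $j=|T|\geq2$,
\begin{equation}\label{claim}
\Phi(B,W_T)^{1/2}\leq j^j(2\epsilon)^{j/128}\qquad\text{for all }B\in\cal O_j\,.
\end{equation}

Let us first deduce the proposition. For a partial matching $\pi$ of $\qq n$, let $T(\pi)$ be its set of unmatched indices. By inclusion--exclusion, $\bigotimes_a\b x_a=\sum_\pi\bigotimes_{\{a,b\}\in\pi}\Pi(\b x_a\otimes\b x_b)\otimes W_{T(\pi)}$. The factors $\Pi(\b x_a\otimes\b x_b)$ are invariant. Hence, with $\b w_T=\bigotimes_{a\in T}\b w_a$,
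\[
\bb E\prod_a\phi_a=\sum_\pi L^{|T(\pi)|/2}\big\langle\Pi\b w_{T(\pi)},\Pi W_{T(\pi)}\big\rangle\prod_{\{a,b\}\in\pi}\bb E\phi_a\phi_b\,.
\]
The terms with $T(\pi)=\emptyset$ form the Wick sum. By \eqref{H} we have $\Phi(B,\b w_T)\leq1$, and by \eqref{schur} we have $|\bb E\phi_a\phi_b|\leq2$. Lemma \ref{howe} and \eqref{claim} show that the terms with $|T(\pi)|=j$ contribute at most
\[
\binom nj(n-j-1)!!\,2^{(n-j)/2}\cdot2(1+2N/j)^{j^2/4}j^j(2\epsilon)^{j/128}\leq n^{n/2}\zeta^j\,.
\]
Here we used that $(n-1)!!\leq(n/2)^{n/2}$ and that $j\log(1+2N/j)$ increases with $j$. Summing over $j\geq2$ gives the result.

It remains to prove \eqref{claim}, for which we may take $T=\qq n$. Note that $\Phi(B,\cdot)^{1/2}$ is a seminorm, and that $\qq n$ has at most $n^n$ partial matchings. Call $\{a,b\}$ \emph{strong} if $B_{ab}^2>1/2$. The rows of $B$ are unit vectors, so the strong pairs form a partial matching $\cal P$.

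\medskip\noindent\emph{Case 1: $|\cal P|\geq n/4$.}
In the definition of $W_T$, fix $\pi'=\pi\setminus\cal P$ and sum over $\pi\cap\cal P$. Attach independent Haar elements $\cal U_e\in\cal G$ to the edges $e\in\pi'$. Up to a sign, the sum is the expectation of the following tensor $X$:
\begin{itemize}
\item a replica $a\in e\in\pi'$ carries $\cal U_e\b x_a$;
\item a strong pair $\{a,b\}$ not met by $\pi'$ carries $\b x_a\otimes\b x_b-\Pi(\b x_a\otimes\b x_b)$;
\item any other replica $a$ carries $\b x_a$.
\end{itemize}
Join two strong pairs if some edge of $\pi'$ meets both. This graph has maximal degree at most two. It therefore has an independent set $\cal P'$ with $|\cal P'|\geq n/12$ that contains all isolated vertices, and in particular all strong pairs not met by $\pi'$.

Apply \eqref{H} to $X$, with the pairs in $\cal P'$ as blocks and all other replicas as singletons. The factors of different pairs in $\cal P'$ are independent. The two replicas of a strong pair never carry the same $\cal U_e$, so each factor has expectation at most $2\epsilon$ by Lemma \ref{pair} (ii). Thus $\Phi(B,\bb EX)^{1/2}\leq(2\epsilon)^{n/24}$. Summing over $\pi'$ gives \eqref{claim}.

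\medskip\noindent\emph{Case 2: $|\cal P|<n/4$.}
Let $I_*$ be the set of indices not matched by $\cal P$, so that $|I_*|>n/2$. Put $s_a=\sum_{b\in I_*}B_{ab}^2$. A matched index $a$ has $s_a<1/2$. Hence
\[
\sum_{a\in I_*}s_a\geq|I_*|-(n-|I_*|)/2\geq n/4\,.
\]
Let $I$ be a uniformly random subset of $I_*$, and put $r_a=\sum_{b\in I}B_{ab}^2$. For $a\in I_*$, the variable $r_a$ is independent of the event $a\in I$. Since $B_{ab}^2\leq1/2$ and $s_a\leq1$,
\[
\bb E\,r_a(1-r_a)=\frac{s_a}2-\frac{s_a^2}4-\frac14\sum_{b\in I_*}B_{ab}^4\geq\frac{s_a}8\,.
\]
We can therefore fix $I$ with $\sum_{a\in I}r_a(1-r_a)\geq n/64$. The set $I_0=\{a\in I:r_a(1-r_a)\geq1/128\}$ then has at least $n/32$ elements. The matrix $R=(1+B_I^2)^{1/2}$ satisfies $0\leq R\leq1$ and $(R^2)_{aa}=1-r_a$. Thus $1-r_a\leq R_{aa}\leq\sqrt{1-r_a}$, and
\[
\tfrac1{128}\leq R_{aa}\leq\tfrac{255}{256}\qquad\text{for }a\in I_0\,.
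\]

Up to a sign, each term of $W_T$ is an average of tensors $\bigotimes_a\b y_a$ with $\b y_a=U_a\b x_a$ and $U_a\in\cal G$. Apply \eqref{H} with the block $I$ and singletons. Next, double $I$ by Lemma \ref{cut} (ii). Then apply \eqref{H} again, with the blocks $\{a,a'\}$ for $a\in I_0$ and singletons. This gives
\[
\Phi\Big(B,\bigotimes_a\b y_a\Big)^2\leq\Phi\Big(\widehat{B_I},\bigotimes_{a\in I}\b y_a\otimes\bigotimes_{a\in I}\cal K\b y_a\Big)\leq\prod_{a\in I_0}\Phi_{R_{aa}}(\b y_a\otimes\cal K\b y_a)\leq(2\epsilon)^{n/32}\,,
\]
where the last step uses $\cal K\b y_a=U_a\cal K\b x_a$ and Lemma \ref{pair} (i). Taking fourth roots and summing over the terms of $W_T$ proves \eqref{claim}.
\end{proof}

\section{Thermalization of the eigenvectors}

\begin{proposition}\label{eth}
There are absolute constants $c_0\in(0,1/1024)$ and $C_0$ such that the following holds. If $\kappa^2N\geq C_0\log N$, then with probability at least $1-\e^{-N^2}$ the set of all homogeneous unit eigenvectors of $H$ is $\e^{-c_0\kappa^2N}$-thermal.
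\end{proposition}

We write $H$ as the sum of a creation and an annihilation operator, and read off trace moments from the vacuum. This idea is taken from \cite{BKM26,BKNPW26}. Throughout the section,
\[
\beta\deq1/250\,,\qquad\eta\deq\e^{-\beta^2\kappa^2N/2}\,,\qquad d\deq\lceil\eta^{-2}\rceil\,,\qquad\ell\deq20dN^3\,.
\]
We take $C_0$ so large that $N$ is large and $\eta\leq N^{-100}$.

\subsection{A two-copy observable}
We work on $\bb C^L\otimes\bb C^L$, with $\Psi_A$ and $H$ acting on the first factor. The matrices $s_i\deq\psi_i\otimes\psi_i$ are commuting Hermitian involutions, and conjugation by $\Psi_A$ flips the sign of $s_i$ exactly when $i\in A$. Fix $t\in[0,t_0]$ and put $\theta=\arctan t$, so that $\cos2\theta\geq\beta$. Define
\[
V\deq\prod_{i=1}^N\e^{\ii\theta s_i}\,,\qquad X_0\deq V-\cos^N\theta\,.
\]
Expanding the product and using $\psi_S^*=(-1)^{|S|(|S|-1)/2}\psi_S$, we find
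\begin{equation}\label{generating}
\langle\b x\otimes\b y,X_0\,\b y\otimes\b x\rangle=(1+t^2)^{-N/2}\sum_{S\neq\emptyset}\ii^{|S|^2}t^{|S|}|\langle\b x,\psi_S\b y\rangle|^2\,.
\end{equation}
This use of $V$ is due to Leone and Bittel; see \cite[Section 2.6]{W26}. Since $\ii^{|S|^2}\in\{1,\ii\}$, it is enough to bound the left-hand side.

Let $\cal S(X)\deq M^{-1}\sum_A\Psi_AX\Psi_A$ and $X_j\deq\cal S^j(X_0)$, so that $\|X_j\|\leq2$. Let $\chi(X)$ be the operator norm of the $M\times M$ block matrix with entry $M^{-1}\Psi_AX\Psi_{A'}$ in row $A'$ and column $A$.

\begin{lemma}\label{crossing}
We have $\|X_{N^2}\|\leq\eta$. Moreover, $\chi(1)$ and all $\chi(X_j)$ are at most $2(N+1)\eta^4$.
\end{lemma}

\begin{proof}
The map $\cal S$ multiplies $\prod_{i\in S}s_i$ by the average over $A$ of $(-1)^{|A\cap S|}$. Suppose $S\neq\emptyset,\qq N$, and choose $i\in S$ and $i'\notin S$. A fraction at least $2/N$ of the sets $A$ contain exactly one of $i,i'$, and these cancel in pairs on exchanging $i$ and $i'$. So the average has modulus at most $1-2/N$, and
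\[
\|X_{N^2}\|\leq\sin^N\theta+(\cos\theta+\sin\theta)^N\e^{-2N}\leq2^{1-N/2}\leq\eta\,.
\]

The $\Psi_A$ commute up to signs, so conjugating $X$ by one of them does not change $\chi(X)$. Hence $\chi(X_j)\leq\chi(X_0)\leq\chi(V)+\chi(1)$. As $V=1$ for $t=0$, it suffices to show that $\chi(V)\leq(N+1)\eta^4$. Multiply row $A'$ on the left by $\Psi_{A'}$, and column $A$ on the right by $\Psi_A$. This preserves the norm, and turns the entries into
\[
M^{-1}\prod_{i=1}^N(-1)^{A_iA_i'}\exp\big(\ii\theta s_i(-1)^{A_i+A_i'}\big)\,,
\]
where $A_i\in\{0,1\}$ indicates whether $i\in A$. Diagonalize the $s_i$, and put $p=q/N$. Since $Mp^q(1-p)^{N-q}\geq1/(N+1)$, each resulting scalar matrix is a submatrix of $k_1\otimes\cdots\otimes k_N$ multiplied by a positive number not exceeding $N+1$, where
\[
k_i=\begin{pmatrix}(1-p)z_i&\sqrt\kappa\,\bar z_i\\\sqrt\kappa\,\bar z_i&-pz_i\end{pmatrix},\qquad z_i=\e^{\pm\ii\theta}\,.
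\]
We have $\|k_i\|_{\mathrm{HS}}=1$ and $|\det k_i|=2\kappa\cos2\theta$. Thus $\|k_i\|^2\leq1-4\beta^2\kappa^2$, and $\prod_i\|k_i\|\leq\eta^4$.
\end{proof}

\subsection{Approximate eigenvectors in Fock space}
Let $\cal F_r$ be the space of $\bb C^L\otimes\bb C^L$-valued polynomials in $(J_A)$ of degree at most $r$, with the norm $\|\xi\|^2=\bb E|\xi|^2$. The derivatives $\partial_A=\partial/\partial J_A$ satisfy
\[
J_A=\partial_A+\partial_A^*\,,\qquad[\partial_A,\partial_{A'}^*]=\delta_{AA'}\,,\qquad\sum_A\|\partial_A\xi\|^2\leq r\|\xi\|^2\quad\text{for }\xi\in\cal F_r\,.
\]
With $\sa\deq M^{-1/2}\sum_A\Psi_A\partial_A$, multiplication by $H$ is $\sa+\sa^*$. For a deterministic matrix $X$, the operator
\[
\sa X\sa^*-\cal S(X)=M^{-1}\sum_{A,A'}\partial_{A'}^*\Psi_AX\Psi_{A'}\partial_A
\]
preserves $\cal F_\ell$, and has norm at most $\ell\chi(X)$ there. Lemma \ref{crossing} therefore gives
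\begin{equation}\label{shift}
\|\sa\sa^*-1\|\leq\eta/2\,,\qquad\|\sa X_j\sa^*-X_{j+1}\|\leq\eta/2\qquad\text{on }\cal F_\ell\,.
\end{equation}
In particular $\sa$ and $\sa^*$ have norm at most $1+\eta/4$ on $\cal F_\ell$. The compression $H_\ell$ of $H$ to $\cal F_\ell$ thus has norm at most $2+\eta/2$.

\begin{lemma}\label{approx}
Let $E,E'\in[-2,2]$. Suppose that $\xi,\xi'\in\cal F_{\ell-1}$ have norm at most one, and that $\|(H-E)\xi\|$ and $\|(H-E')\xi'\|$ are at most $3\eta$. Then $|\langle\xi,X_0\xi'\rangle|\leq CN^6\sqrt\eta$.
\end{lemma}

\begin{proof}
For $0\leq j\leq N^2$, put $\xi_j=\sa^j\xi$ and $v_j=(1-\sa^*\sa)\xi_j$. Note that $\|\xi_j\|\leq2$. We begin with a commutator estimate in the manner of Putnam \cite{P67}:
\[
\|\sa^*\xi\|^2-\|\sa\xi\|^2=\langle\xi,[\sa,H-E]\xi\rangle=O(\eta)\,.
\]
With \eqref{shift}, this gives $\|\sa\xi\|^2=\|\xi\|^2+O(\eta)$, and then
\[
\|v_0\|^2=\|\xi\|^2-2\|\sa\xi\|^2+\|\sa^*\sa\xi\|^2=O(\eta)\,.
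\]
Applying $(1-\sa^*\sa)\sa^j$ to $(\sa+\sa^*-E)\xi$ and using \eqref{shift}, we get
\[
v_{j+1}-Ev_j+v_{j-1}=O(\eta)\,,\qquad v_{-1}\deq0\,.
\]
For $|E|\leq2$, the fundamental solution of this recursion is a Chebyshev polynomial of modulus at most $j+1$. Hence $\|v_j\|\leq C(j+1)^2\sqrt\eta$, and the same holds for $\xi'$. Substituting $\xi_j=\sa^*\xi_{j+1}+v_j$ and its analogue for $\xi_j'$, we obtain from \eqref{shift} that
\[
\langle\xi_j,X_j\xi_j'\rangle=\langle\xi_{j+1},X_{j+1}\xi_{j+1}'\rangle+O\big((j+1)^2\sqrt\eta\big)\,.
\]
Now sum over $j<N^2$ and use $\|X_{N^2}\|\leq\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{eth}]
For $E\in[-2,2]$, let $f_E(x)\deq(1-(x-E)^2/25)^d$. On $[-3,3]$ we have $0\leq f_E\leq1$ and $|x-E|f_E(x)\leq3\eta$. Also $f_E(x)\geq1/2$ if $|x-E|\leq2\eta$. On $\cal F_{\ell-2d-1}$, the polynomials $f_E$ and $(x-E)f_E$ take the same value at $H$ and at $H_\ell$. So $f_E(H)$ maps the unit ball of this space to vectors as in Lemma \ref{approx}. Consequently, the random matrix
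\[
Y\deq f_E(H)X_0f_{E'}(H)
\]
satisfies $|\langle\xi,Y\xi'\rangle|\leq\omega\|\xi\|\|\xi'\|$ on $\cal F_{\ell-2d-1}$, where $\omega=CN^6\sqrt\eta$. Since $Y$ has degree at most $4d$, both $Y$ and $Y^*$ have norm at most $\omega$ on $\cal F_{\ell-6d-1}$. Applying this, and the bound on $\|H_\ell\|$, repeatedly to an orthonormal basis of $\cal F_0$, we find
\[
\bb E\tr(Y^*Y)^{N^3}\leq L^2\omega^{2N^3}\,,\qquad\bb E\tr H^{2\ell}\leq L^2(2+\eta/2)^{2\ell}\,.
\]
By Markov's inequality, the matrix norms satisfy $\|Y\|\leq\e\omega$ and $\|H\|\leq2+\eta$, each outside an event of probability $L^2\e^{-2N^3}$. We take a union bound over $E,E'$ in an $\eta$-net of $[-2,2]$, and over $t\in\{t_0j/N:0\leq j\leq N\}$. The total failure probability is at most $\e^{-N^2}$.

On the remaining event, let $\b x,\b y$ be unit eigenvectors of $H$. Choose $E,E'$ in the net within $2\eta$ of their eigenvalues. Then $|\langle\b x\otimes\b y,X_0\,\b y\otimes\b x\rangle|\leq4\e\omega$. By \eqref{generating}, the bound \eqref{thermal} holds with $\epsilon=8\e\omega$ at the chosen values of $t$. Its left-hand side increases with $t$, and $(1+t^2)^{N/2}$ changes by a factor less than $2$ between consecutive values. So \eqref{thermal} holds on $[0,t_0]$ with $\epsilon=\eta^{1/4}\geq16\e\omega$. Finally, $\cal K$ maps homogeneous eigenvectors to homogeneous eigenvectors. The claim follows with $c_0=\beta^2/8$.
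\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c_1$ be a small absolute constant, and let $C_1\geq\max(C_0,1/c_1)$ be large depending on $c_1$. If $\kappa^2N<C_1\log N$, then $\kappa^{-2}\log(1/\kappa)\geq cN$, and (i) is trivial for large $C$. So assume that $\kappa^2N\geq C_1\log N$, and set
\[
k\deq\big\lfloor c_1\kappa^2N/\log(1/\kappa)\big\rfloor\geq1\,.
\]
For $n\leq4k$ we have
\[
\tfrac n4\log(1+2N/n)\leq k\log(1+N/(2k))\leq c_1\big(3+\log(2/c_1)\big)\kappa^2N\,.
\]
Hence, with $\epsilon=\e^{-c_0\kappa^2N}$ and $n\leq4k$, the number $\zeta$ in Proposition \ref{wick} is at most $\zeta_0\deq\e^{-c_0\kappa^2N/256}$. We may also assume that $(4\e)^{2k}\leq\zeta_0^{-1/2}$.

Condition on a realization of $H$ that lies in the event of Proposition \ref{eth} and has multiplicities at most two. Choose a homogeneous orthonormal eigenbasis $(\b x_\alpha)$, and put
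\[
\phi_\alpha\deq\sqrt L\,\langle\b w,\cal U\b x_\alpha\rangle\,.
\]
By the remark after \eqref{basis}, it suffices to estimate $\max_\alpha|\phi_\alpha|$. In $\phi_\alpha$ we may replace $\b w$ by its component with the parity of $\b x_\alpha$, so Proposition \ref{wick} applies.

(i) For $n=2k$ the Wick sum is at most $2^k(2k-1)!!\leq(2k)^k$. Thus $\bb E|\phi_\alpha|^{2k}\leq2(2k)^k$, and Markov's inequality gives
\[
\bb P\Big(\max_\alpha|\phi_\alpha|^2\geq2k\,\e^{2N/k}\Big)\leq2L\e^{-2N}\,.
\]
Since $4k\leq N$, $N/k\leq C\kappa^{-2}\log(1/\kappa)$ and $2L\e^{-2N}+\e^{-N^2}\leq\e^{-N}$, this proves (i).

(ii) One of the two parity components of $\b w$ has squared norm at least $1/2$. Restrict $\alpha$ to the $L/2$ eigenvectors with that parity. Let $(G_\alpha)$ be centered complex random variables whose real and imaginary parts are jointly Gaussian, with the same second moments as those of $(\phi_\alpha)$. By \eqref{schur} we have $1\leq\bb E|G_\alpha|^2\leq2$, and Wick's formula gives $\bb E|G_\alpha|^{2k}\geq k!$.

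Again by \eqref{schur}, $G_\alpha$ and $G_{\alpha'}$ are independent if $\b x_{\alpha'}$ is orthogonal to both $\b x_\alpha$ and $\cal K\b x_\alpha$. As $\cal K\b x_\alpha$ is an eigenvector, this excludes at most three values of $\alpha'$. Let $Z\deq\sum_\alpha|\phi_\alpha|^{2k}$. Proposition \ref{wick} with $n=2k$ and $n=4k$ yields
\[
\bb EZ\geq\tfrac L2\big(k!-(2k)^k\zeta_0\big)\geq\tfrac14Lk!\,,\qquad\operatorname{Var}Z\leq C(4k)^{2k}(L^2\zeta_0+L)\,.
\]
By Chebyshev's inequality and $k!\geq(k/\e)^k$,
\[
\bb P(Z\leq Lk!/8)\leq C(4\e)^{2k}(\zeta_0+L^{-1})\leq C\zeta_0^{1/2}\,.
\]
Outside this event, $\max_\alpha|\phi_\alpha|^2\geq(k!/4)^{1/k}\geq k/(4\e)$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{free}]
Let $(\b e_{\b z})$, $\b z\in\{\pm1\}^{N/2}$, be the common orthonormal eigenbasis of the matrices $\Gamma_j=\ii\psi_{2j-1}\psi_{2j}$. The normal form of a real antisymmetric matrix shows that $H=U(\sum_j\lambda_j\Gamma_j)U^*$ for some $U\in\cal G$ and real $\lambda_j$. By the remark after \eqref{basis}, it suffices to bound the maximum of $p(\b z)=|\langle\b e_{\b z},\cal U^*\b w\rangle|^2$ from below.

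The function $p$ is the law of the outcomes when $\Gamma_{N/2},\dots,\Gamma_1$ are measured in turn in the quasi-free state $\cal U^*\b w$. We follow the recursion used for a fixed $\b z$ in \cite[Proposition 2]{La26}, but select the more likely outcome at each step. Just before $\Gamma_j$ is measured, the fermions $\psi_1,\dots,\psi_{2j}$ are in a pure quasi-free state \cite{B05}, with an orthogonal covariance matrix $B$. Spin rotations of these fermions preserve the law of $\cal U^*\b w$, and do not change the earlier conditional probabilities. Given those probabilities, the last row of $B$ is therefore uniform on $\bb S^{2j-2}$. The more likely outcome has probability $(1+|B_{2j-1,2j}|)/2$. Hence
\[
\log\Big(L\max_{\b z}p(\b z)\Big)\geq\sum_{j=2}^{N/2}\log(1+|y_j|)\,,
\]
where the $y_j$ are independent and $y_j$ is a coordinate of a uniform point of $\bb S^{2j-2}$. The $j$th term has mean at least $cj^{-1/2}$ and variance at most $(2j-1)^{-1}$. The sum thus has mean at least $c\sqrt N$ and variance $O(\log N)$, and Chebyshev's inequality completes the proof.
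\end{proof}

\end{document}
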